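\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Kunen's universal collapse]{A short proof of Cox's theorem on Kunen's universal collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox proved that for weakly compact $\kappa$, every universal Kunen iteration of $\kappa$-cc posets with direct limits at the inaccessibles is $\kappa$-Knaster and $\kappa$-stationarily layered. We give a short proof (Theorem \ref{thm_Main}). One coloring of pairs yields the Knaster property, and reflecting one $\Pi^1_1$ sentence then yields the layering. Direct limits are needed only at $\kappa$ and on a stationary set. The lemma behind the coloring also gives a short proof of Cox's companion theorem for Mahlo cardinals (Theorem \ref{thm_Mahlo}).
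\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Most chain condition arguments for iterated forcing rest on one of two classical results:

\begin{theorem}\label{thm_Classical}
Let $\kappa$ be regular and uncountable. An iteration has the $\kappa$-cc in each of these cases:
\begin{enumerate}
 \item (Solovay--Tennenbaum~\cite{ST}) supports are finite and the iterands are $\kappa$-cc;
 \item\label{item_Baum} (Baumgartner~\cite{Baum}) $\kappa$ is inaccessible, the length is $\kappa$, the iterands have size less than $\kappa$, and direct limits are taken at $\kappa$ and stationarily often below it.
\end{enumerate}
\end{theorem}

Kunen's construction of a saturated ideal~\cite{Kunen} uses an iteration whose iterands have size $\kappa$, and its later variants use infinite supports, so that neither case covers them. These \emph{universal Kunen iterations} do have one special feature: the $\alpha$-th iterand is named over the small poset $V_\alpha\cap\PP_\alpha$, and so is the $\alpha$-th coordinate of every condition. Cox showed that at a weakly compact cardinal this feature is enough.

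\begin{theorem}[Cox {\cite[Theorem 6]{Cox}}]\label{thm_Informal}
(Stated in full as Theorem \ref{thm_Main}.) Let $\kappa$ be weakly compact. A universal Kunen iteration with $\kappa$-cc iterands, and with direct limits at all inaccessible $\gamma\le\kappa$, is $\kappa$-stationarily layered and $\kappa$-Knaster.
\end{theorem}

The only earlier proof we know of is the one in \cite{Cox}, which establishes layering first. For a suitable model $W$ it builds, by recursion on $\alpha$, a ``coherent, conservative'' system of reduction maps $\PP_\alpha\to W\cap\PP_\alpha$. The successor step passes through Boolean completions, and the limit step requires a second recursion. Suitable models are then found by lifting a weak compactness embedding, and a further argument derives the Knaster property from layering.

We go in the opposite order, and none of this apparatus is needed. If two conditions are incompatible, then there are a coordinate $\alpha$ and an $r\in V_\alpha\cap\PP_\alpha$ such that $r$ forces their $\alpha$-th coordinates to be incompatible (Lemma \ref{lem_Compatible}). Given $\kappa$ many conditions, we bound $\alpha$ by pressing down, and color each incompatible pair by its witness $(\alpha,r)$. Any homogeneous set of size $\kappa$ must then consist of compatible conditions. Layering follows by a reflection argument that makes no reference to the iteration. In particular, no chain condition or layering property has to be carried through the stages of the iteration.

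Each ingredient has a precedent.
\begin{itemize}
 \item Hamkins and Woodin \cite[Lemma 5.5]{HW} color pairs of names by a condition of a small poset, in order to prove the $\kappa$-cc of a single term forcing.
 \item Coloring pairs by a coordinate is the usual argument for products at a weakly compact cardinal; see Cox--L\"ucke \cite[Proposition 1.1]{CL}. The pressing down is the standard one from Theorem \ref{thm_Classical}(\ref{item_Baum}).
 \item Treating an iteration one coordinate at a time is the idea of Laver's term forcing (see \cite{Cummings}). Lemma \ref{lem_Compatible} is a weak form of the projection lemma for products of term posets. A version with names over varying subforcings appears in Eskew--Shioya \cite[Lemma 5]{ES}.
 \item That the $\kappa$-cc implies layering at a weakly compact $\kappa$ is due to Cox and L\"ucke \cite[Theorem 1.7]{CL}. We prove the case we need in Lemma \ref{lem_Reflect}.
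\end{itemize}
The contribution of this note is to observe that the two colorings merge into one, which applies directly to the iteration and proves Cox's theorem with no auxiliary forcing. The proof quotes only textbook facts.

The sections are arranged as follows:
\begin{itemize}
 \item Section \ref{sec_Prelims} fixes notation and lists those facts;
 \item Section \ref{sec_Layered} derives layering from the chain condition;
 \item Section \ref{sec_Kunen} defines the iterations and proves Theorem \ref{thm_Informal};
 \item Section \ref{sec_Mahlo}, which that proof does not use, treats Mahlo cardinals.
\end{itemize}

\section{Preliminaries}\label{sec_Prelims}

\subsection{Regular suborders and names}

Stronger conditions are smaller, and $\parallel$ and $\perp$ denote compatibility and incompatibility. A poset is \emph{$\kappa$-Knaster} if among any $\kappa$ conditions there are $\kappa$ pairwise compatible ones.

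A subset $\RR$ of a poset $\PP$, with the inherited order, is a \emph{suborder} if any two of its members that are compatible in $\PP$ are compatible in $\RR$. It is a \emph{regular suborder} if, in addition, its maximal antichains remain maximal in $\PP$. In that case a $\PP$-generic filter $G$ induces the $\RR$-generic filter $G\cap\RR$. For a statement $\varphi$ about $\RR$-names, $p\Vdash_\PP\varphi$ then means that $\varphi$ holds in $V[G\cap\RR]$ whenever $p\in G$. Thus $\Vdash_\RR\varphi$ implies $p\Vdash_\PP\varphi$ for all $p\in\PP$.

Two $\RR$-names are \emph{equivalent} if $\RR$ forces them to be equal. If $g$ is $\RR$-generic, $V_\gamma[g]$ is the set of values of the $\RR$-names that lie in $V_\gamma$.

\begin{fact}\label{fact_Names}
Let $\gamma$ be inaccessible and $\RR\in V_\gamma$. If $\Vdash_\RR\tau\in V_\gamma[\dot g]$, then $\tau$ is equivalent to a name in $V_\gamma$.
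\end{fact}
\begin{proof}
Choose a maximal antichain $A\subseteq\RR$ and names $\sigma_a\in V_\gamma$ with $a\Vdash\tau=\sigma_a$ for $a\in A$. Since $|A|<\gamma$, mixing these names along $A$ gives a name in $V_\gamma$.
\end{proof}

\subsection{Weakly compact cardinals}

\begin{fact}[see {\cite[Sections 6 and 7]{Kanamori}}]\label{fact_WC}
A weakly compact cardinal $\kappa$ is Mahlo and has the following properties.
\begin{enumerate}
 \item\label{item_Partition} Every coloring of $[\kappa]^2$ with fewer than $\kappa$ colors has a homogeneous set of size $\kappa$.
 \item\label{item_Indesc} If a $\Pi^1_1$ sentence holds in a structure $\mathfrak A=(V_\kappa,\in,X_1,\dots,X_n)$, then it holds in the restriction $\mathfrak A\restriction V_\gamma$ for stationarily many inaccessible $\gamma<\kappa$.
\end{enumerate}
\end{fact}

\section{Layered posets}\label{sec_Layered}

\begin{definition}[\cite{Cox}]
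A poset $\PP$ is \emph{$\kappa$-stationarily layered} if its regular suborders of size less than $\kappa$ form a stationary subset of $P_\kappa(\PP)$, in the sense of Jech.
\end{definition}

Suppose $\kappa$ is inaccessible, $X\subseteq V_\kappa$, and $\mathcal C$ is club in $P_\kappa(X)$. Then the set of $\gamma<\kappa$ with $V_\gamma\cap X\in\mathcal C$ is club in $\kappa$. So if $S\subseteq\kappa$ is stationary, then $\{V_\gamma\cap X\mid\gamma\in S\}$ is stationary in $P_\kappa(X)$. This lets us work with ordinals throughout.

\begin{lemma}[Cox--L\"ucke~\cite{CL}]\label{lem_Reflect}
Let $\kappa$ be weakly compact and let $\PP\subseteq V_\kappa$ be $\kappa$-cc. Then $V_\gamma\cap\PP$ is a regular suborder of $\PP$ for stationarily many inaccessible $\gamma<\kappa$.
\end{lemma}
\begin{proof}
Every antichain of $\PP$ is an element of $V_\kappa$. So $\mathfrak A=(V_\kappa,\in,\PP,\le_\PP)$ satisfies the $\Pi^1_1$ sentence
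\begin{equation}\label{eq_Sentence}
\forall X\ \big(X\text{ is an antichain of }\PP\ \rightarrow\ \exists x\,\forall y\,(y\in x\leftrightarrow y\in X)\big).
\end{equation}
We have $\mathfrak A\restriction V_\gamma\prec\mathfrak A$ for club many $\gamma$. By Fact \ref{fact_WC}(\ref{item_Indesc}), this club contains stationarily many inaccessible $\gamma$ such that $\mathfrak A\restriction V_\gamma$ satisfies \eqref{eq_Sentence}. For such $\gamma$, elementarity shows that $V_\gamma\cap\PP$ is a suborder of $\PP$. Any maximal antichain of $V_\gamma\cap\PP$ is an element of $V_\gamma$ by \eqref{eq_Sentence}, and hence is maximal in $\PP$ by elementarity.
\end{proof}

\section{Universal Kunen iterations}\label{sec_Kunen}

We recall the iterations from \cite[Section 5]{Cox}. Cox's theorem assumes that each limit is either direct or inverse, and we make this part of the definition.

\begin{definition}\label{def_Kunen}
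Let $\kappa$ be inaccessible. A \emph{universal Kunen iteration} is a sequence $\langle\PP_\alpha,\dot Q_\beta\mid\alpha\le\kappa,\ \beta<\kappa\rangle$ built from $\PP_0=\{\emptyset\}$ by the following rules.
\begin{enumerate}
 \item For $\alpha<\kappa$ let $\RR_\alpha=V_\alpha\cap\PP_\alpha$. Stage $\alpha$ is \emph{active} if $\RR_\alpha$ is a regular suborder of $\PP_\alpha$.\footnote{Applications begin with a collapse from the ground model. To allow for this, one may also declare stage $0$ active, with $\RR_0=\PP_0$. The proofs are unaffected.} In that case $\dot Q_\alpha$ is an $\RR_\alpha$-name for a poset, and $\dot g_\alpha$ names the $\RR_\alpha$-generic filter. The set $T_\alpha$ contains one name of least rank from each equivalence class of $\RR_\alpha$-names $\tau$ with $\Vdash_{\RR_\alpha}\tau\in\dot Q_\alpha$. If $\alpha$ is not active, $T_\alpha=\emptyset$.
 \item The conditions of $\PP_{\alpha+1}$ are the partial functions $p$ on $\alpha+1$ such that $p\restriction\alpha\in\PP_\alpha$ and $p(\alpha)$, if defined, is in $T_\alpha$. We put $q\le p$ if $q\restriction\alpha\le p\restriction\alpha$ and, in case $p(\alpha)$ is defined, $q(\alpha)$ is defined and $q\restriction\alpha\Vdash_{\PP_\alpha}q(\alpha)\le p(\alpha)$.
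 \item For limit $\lambda\le\kappa$, the poset $\PP_\lambda$ is either the \emph{direct limit} $\bigcup_{\alpha<\lambda}\PP_\alpha$, or the \emph{inverse limit}, which consists of all partial functions $p$ on $\lambda$ with $p\restriction\alpha\in\PP_\alpha$ for every $\alpha<\lambda$. In both cases $q\le p$ means that $q\restriction\alpha\le p\restriction\alpha$ for every $\alpha<\lambda$.
\end{enumerate}
\end{definition}

Unwinding the recursion gives the usual explicit description of the conditions and the order of $\PP_\beta$, for each $\beta\le\kappa$:
\begin{itemize}
 \item[(C)] A partial function $p$ on $\beta$ is a condition iff $p(\alpha)\in T_\alpha$ for all $\alpha\in\dom(p)$, and $\dom(p)\cap\lambda$ is bounded in $\lambda$ for every direct limit stage $\lambda\le\beta$.
 \item[(O)] $q\le p$ iff $\dom(q)\supseteq\dom(p)$ and $q\restriction\alpha\Vdash_{\PP_\alpha}q(\alpha)\le p(\alpha)$ for all $\alpha\in\dom(p)$.
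\end{itemize}

\begin{observation}\label{obs_Vkappa}
If $\PP_\kappa$ is a direct limit and $\Vdash_{\RR_\alpha}\dot Q_\alpha\subseteq V_\kappa[\dot g_\alpha]$ for all active $\alpha$, then $\PP_\kappa\subseteq V_\kappa$.
\end{observation}
\begin{proof}
Each condition has domain bounded in $\kappa$, and its values lie in $V_\kappa$ by Fact \ref{fact_Names} and the minimality of their ranks.
\end{proof}

The next lemma reduces compatibility in the iteration to compatibility in the iterands.

\begin{lemma}\label{lem_Compatible}
Let $p,q\in\PP_\kappa$. If $q\restriction\alpha\Vdash_{\PP_\alpha}p(\alpha)\parallel q(\alpha)$ for all $\alpha\in\dom(p)\cap\dom(q)$, then $p\parallel q$. Consequently, if $p\perp q$, then there are $\alpha\in\dom(p)\cap\dom(q)$ and $r\in\RR_\alpha$ such that $r\Vdash_{\RR_\alpha}p(\alpha)\perp q(\alpha)$.
\end{lemma}
\begin{proof}
Define $s$ on $\dom(p)\cup\dom(q)$ as follows. Where only one of $p$ and $q$ is defined, copy its value. Where both are defined, use the Maximality Principle to choose $s(\alpha)\in T_\alpha$ with
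\[
\Vdash_{\RR_\alpha}\ s(\alpha)\le q(\alpha)\ \wedge\ \big(p(\alpha)\parallel q(\alpha)\rightarrow s(\alpha)\le p(\alpha)\big).
\]
Then $s\in\PP_\kappa$ by (C), and $s\le q$ by (O). So at each common coordinate $\alpha$, the condition $s\restriction\alpha$ extends $q\restriction\alpha$, and therefore forces $s(\alpha)\le p(\alpha)$. Hence $s\le p$ by (O).

If there are no $\alpha$ and $r$ as in the last assertion, then $\Vdash_{\RR_\alpha}p(\alpha)\parallel q(\alpha)$ at every common coordinate, and the first assertion gives $p\parallel q$.
\end{proof}

We can now prove the main theorem. Cox assumes direct limits at all inaccessible $\gamma\le\kappa$. Since $\kappa$ is Mahlo, that implies hypothesis (\ref{hyp_Limits}) below.

\begin{theorem}\label{thm_Main}
Let $\kappa$ be weakly compact, and let $\langle\PP_\alpha,\dot Q_\beta\mid\alpha\le\kappa,\ \beta<\kappa\rangle$ be a universal Kunen iteration such that:
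\begin{enumerate}
 \item\label{hyp_Limits} direct limits are taken at $\kappa$ and at stationarily many stages below $\kappa$;
 \item\label{hyp_Size} $\Vdash_{\RR_\alpha}\dot Q_\alpha\subseteq V_\kappa[\dot g_\alpha]$ for all active $\alpha$;
 \item\label{hyp_CC} $\Vdash_{\RR_\alpha}$ ``$\dot Q_\alpha$ is $\kappa$-cc'' for all active $\alpha$.
\end{enumerate}
Then $\PP_\kappa$ is $\kappa$-Knaster, $\PP_\kappa\subseteq V_\kappa$, and
\[
\{V_\gamma\mid\gamma<\kappa\text{ is inaccessible and }V_\gamma\cap\PP_\kappa\text{ is a regular suborder of }\PP_\kappa\}
\]
is stationary in $P_\kappa(V_\kappa)$. In particular $\PP_\kappa$ is $\kappa$-stationarily layered.
\end{theorem}
\begin{proof}
Let $\langle p_\gamma\mid\gamma<\kappa\rangle$ be conditions in $\PP_\kappa$. Their domains are bounded in $\kappa$, so club many $\delta$ satisfy $\dom(p_\gamma)\subseteq\delta$ for all $\gamma<\delta$. If $\delta$ is a direct limit stage, then $\dom(p_\delta)\cap\delta$ is bounded in $\delta$. So Fodor's Lemma gives a stationary $S\subseteq\kappa$ and a $\rho<\kappa$ such that
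\begin{equation}\label{eq_Root}
\dom(p_\gamma)\cap\dom(p_\delta)\ \subseteq\ \delta\cap\dom(p_\delta)\ \subseteq\ \rho\qquad\text{for all }\gamma<\delta\text{ in }S.
\end{equation}

Give $\{\gamma,\delta\}\in[S]^2$ the color $0$ if $p_\gamma\parallel p_\delta$. Otherwise, by Lemma \ref{lem_Compatible} and \eqref{eq_Root}, we can color it by a pair $(\alpha,r)$ such that
\[
\alpha<\rho,\qquad r\in\RR_\alpha,\qquad r\Vdash_{\RR_\alpha}p_\gamma(\alpha)\perp p_\delta(\alpha).
\]
Each $\RR_\alpha$ has size less than $\kappa$, so there are fewer than $\kappa$ colors. By Fact \ref{fact_WC}(\ref{item_Partition}) there is a homogeneous $H\subseteq S$ of size $\kappa$. If its color were $(\alpha,r)$, then $r$ would force $\{p_\gamma(\alpha)\mid\gamma\in H\}$ to be an antichain of size $\kappa$ in $\dot Q_\alpha$, contrary to hypothesis (\ref{hyp_CC}). So the color is $0$, and $\PP_\kappa$ is $\kappa$-Knaster.

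Finally, $\PP_\kappa\subseteq V_\kappa$ by Observation \ref{obs_Vkappa}. Lemma \ref{lem_Reflect} and the paragraph preceding it give the remaining conclusions.
\end{proof}

\begin{remark}
The special form of the iteration enters the proof of the Knaster property only in the count of colors. That proof does not use hypothesis (\ref{hyp_Size}), and it works for any choice of regular suborders $\RR_\alpha\subseteq\PP_\alpha$ of size less than $\kappa$. In an ordinary iteration the witness $r$ would range over all of $\PP_\alpha$, which may have size $\kappa$.
\end{remark}

\section{Mahlo cardinals}\label{sec_Mahlo}

Cox uses his systems of reduction maps for a second result \cite[Theorem 5]{Cox}, in which $\kappa$ is only Mahlo but the iterands are assumed to be layered. Lemma \ref{lem_Compatible} replaces them there as well, because it allows reducts to be chosen one coordinate at a time.

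Recall that if $\RR$ is a suborder of $\PP$, then $r\in\RR$ is a \emph{reduct} of $p\in\PP$ if every extension of $r$ in $\RR$ is compatible with $p$. It is standard that $\RR$ is regular iff every $p\in\PP$ has a reduct. For Mahlo $\kappa$, say that $\PP$ is \emph{layered on the inaccessibles} if $\PP\subseteq V_\kappa$ and $V_\gamma\cap\PP$ is a regular suborder of $\PP$ for all inaccessible $\gamma$ in some club of $\kappa$.\footnote{Cox asks instead that $W\cap\PP$ be regular for all but nonstationarily many $W\prec H_{\kappa^+}$ such that $|W|=W\cap\kappa\in\kappa$ and ${}^{<|W|}W\subseteq W$. For $\PP\subseteq V_\kappa$ this is equivalent. For such a $W$, the cardinal $\gamma=W\cap\kappa$ is inaccessible and $W\cap V_\kappa=V_\gamma$. Conversely, any club of $P_\kappa(H_{\kappa^+})$ contains a continuous chain $\langle W_i\mid i<\kappa\rangle$ of elementary submodels with $\{i\}\cup\wp(W_i)\subseteq W_{i+1}$. For all inaccessible $\gamma$ in a club, $W_\gamma$ is a model of the required kind and $W_\gamma\cap\kappa=\gamma$.}

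\begin{theorem}[Cox]\label{thm_Mahlo}
Let $\kappa$ be Mahlo, and consider a universal Kunen iteration with direct limits at all inaccessible $\gamma\le\kappa$. Suppose that for each active $\alpha$, the poset $\RR_\alpha$ forces $\dot Q_\alpha$ to be layered on the inaccessibles. Then $\PP_\kappa$ is layered on the inaccessibles.
\end{theorem}
\begin{proof}
By Observation \ref{obs_Vkappa} we have $\PP_\kappa\subseteq V_\kappa$, so $V_\gamma\cap\PP_\kappa$ is a suborder of $\PP_\kappa$ for club many $\gamma$. Since $|\RR_\alpha|<\kappa$, every $\RR_\alpha$-name for a club of $\kappa$ is forced to contain a fixed club from $V$. Also, each inaccessible $\gamma>\alpha$ remains inaccessible in $V[g_\alpha]$, where the $\gamma$-th rank is $V_\gamma[g_\alpha]$. A diagonal intersection therefore gives a club $C$ such that for every inaccessible $\gamma\in C$, the set $V_\gamma\cap\PP_\kappa$ is a suborder of $\PP_\kappa$ and
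\[
\Vdash_{\RR_\alpha}V_\gamma[\dot g_\alpha]\cap\dot Q_\alpha\text{ is a regular suborder of }\dot Q_\alpha\qquad\text{for all active }\alpha<\gamma.
\]

Fix such a $\gamma$, and let $p\in\PP_\kappa$. For $\alpha\in\dom(p)\cap\gamma$ choose $r(\alpha)\in T_\alpha$ forced to be a reduct of $p(\alpha)$ into $V_\gamma[\dot g_\alpha]\cap\dot Q_\alpha$. These names lie in $V_\gamma$ by Fact \ref{fact_Names}, and $\dom(p)\cap\gamma$ is bounded in $\gamma$. Together with (C), this gives $r\in V_\gamma\cap\PP_\kappa$.

Suppose $q\in V_\gamma\cap\PP_\kappa$ and $q\le r$. If $\alpha\in\dom(p)\cap\dom(q)$, then $\alpha<\gamma$, and $q\restriction\alpha$ forces that $q(\alpha)$ extends $r(\alpha)$ and lies in $V_\gamma[\dot g_\alpha]$. So $q\restriction\alpha$ forces $p(\alpha)\parallel q(\alpha)$. Lemma \ref{lem_Compatible} now gives $p\parallel q$. Thus $r$ is a reduct of $p$.
\end{proof}

\begin{remark}
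Cox asks in \cite[Section 7]{Cox} whether $\PP_\kappa$ must be $\kappa$-cc when $\kappa$ is only Mahlo and the iterands are $\kappa$-Knaster. A theorem of Lambie-Hanson and L\"ucke \cite[Theorem 1.4]{LHL} implies that the answer can be negative. They show that if $\kappa$ is regular and uncountable and $\square(\kappa)$ holds, then there is a $\kappa$-Knaster poset $\QQ$ whose full support power $\QQ^\omega$ is not $\kappa$-cc. In $L$ this applies to every Mahlo cardinal that is not weakly compact.

Passing to a suborder and relabeling, we may assume $\QQ\subseteq\kappa\setminus\omega$. Use $\QQ$ at each stage $0<n<\omega$. These stages are active, since names for infinite ordinals have infinite rank and so $\RR_n=\{\emptyset\}$. Take the inverse limit at $\omega$, and use trivial iterands and direct limits from then on. Then $\PP_\omega$ contains a dense copy of $\QQ^\omega$, so $\PP_\kappa$ is not $\kappa$-cc.
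\end{remark}

\end{document}
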